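\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CA}{{\mathcal A}}

\title{Small Remainders for Beurling Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beurling's problem asks how close to a linear function the counting function $N(x)$ of a system of generalized integers can be. We determine the optimal power of $\log x$, for almost every density $a>1$, among the systems whose rational elements are exactly the positive integers. The estimate $N(x)=ax+O((\log x)^\gamma)$ is achievable when $\gamma>\log 2/\log 3$ and impossible when $\gamma<\log 2/\log 3$. No hypothesis on gaps between primes is used. Along the way, we show that such a system can have remainder $o(\log x)$ only if all its generators are roots of primes. We also classify the systems with bounded remainder that omit only a thin set of primes, and deduce that among these, $N(x)=x+O(1)$ holds for the ordinary primes alone.
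\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
A \emph{Beurling system} \cite{B37} is a sequence $\CQ$ of real numbers $1<q_1\leq q_2\leq\cdots$ tending to infinity. Its terms are the \emph{generalized primes}, and their finite products, the empty one included, are the \emph{generalized integers}. We write $N_\CQ(x)$ for the number of generalized integers up to $x$, counted with multiplicity. The ordinary primes $\P$ give $N_\P(x)=\lfloor x\rfloor$.

Beurling asked how closely another system can imitate this. According to Erd\H{o}s \cite[pp.~68--69]{E77}, he conjectured that $N_\CQ(x)=x+o(\log x)$ forces $\CQ=\P$. Olofsson \cite{O11} showed that for every $c>0$ some $\CQ\neq\P$ has $|N_\CQ(x)-\lfloor x\rfloor|<c\log x$ for $x>1$, and conjectured that this is best possible. Both conjectures were recently refuted by Pavlenkov, first under Cram\'er's conjecture \cite{P1} and then unconditionally:

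\begin{theorem}[Pavlenkov \cite{P2}]\label{T:Pav}
There is a Beurling system $\CQ\neq\P$ with $N_\CQ(x)=x+o(\log x)$.
\end{theorem}

He deletes finitely many primes and replaces a sparse sequence of primes $r_1<r_2<\cdots$ by their square roots, chosen so that the density returns to $1$. If $r_{n+1}\gg r_n^\lambda$, the remainder is $O((\log x)^{\log 2/\log\lambda})$. The values of $\lambda$ that a greedy choice delivers depend on the gaps between primes. Gaps of the conjectured size allow every $\lambda<3$, and hence every exponent larger than
$$
\gamma_0:=\frac{\log 2}{\log 3}=0.6309\ldots.
$$

This leaves several questions. Can $\gamma_0$ be reached unconditionally? Is it the true threshold, or could a different construction do better? Does Beurling's conjecture become true if $o(\log x)$ is replaced by $O(1)$? Theorem~\ref{T:Main} answers the first two questions for almost every density, the second within the class of systems that extend the ordinary integers. Corollary~\ref{C:Rigid} answers the third for systems that omit only a thin set of primes. We do not determine the threshold at the particular density $1$, and our lower bounds do not cover arbitrary systems; see Section~\ref{SS:Problems}.

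\subsection{Results related to sublogarithmic remainders}

\begin{definition}
We say that a Beurling system is
\begin{itemize}
\item an \emph{extension}, if the rational numbers among its generalized integers are exactly $1,2,3,\ldots$;
\item a \emph{root system}, if it consists of one number $p^{1/k_p}$, with $k_p\in\N$, for each $p\in\P$. We call it \emph{finite} if $k_p=1$ for all but finitely many $p$.
\end{itemize}
\end{definition}

Every root system is an extension. There are many others: one can adjoin generic real numbers to $\P$, or split primes into products of generic factors, which may be shared between different primes. Our main result is the following.

\begin{theorem}\label{T:Main}
For Lebesgue almost every $a>1$ the following hold.
\begin{enumerate}
\item[(i)] For every $\gamma>\gamma_0$ there is an extension $\CQ$ with
\begin{equation}\label{E:gamma}
N_\CQ(x)=ax+O\big((\log x)^\gamma\big).
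\end{equation}
\item[(ii)] If $\gamma<\gamma_0$, then no extension satisfies \eqref{E:gamma}.
\end{enumerate}
\end{theorem}

\begin{remarks}\hfill
\begin{itemize}
\item If one may also delete finitely many primes, then part (i) holds for almost every $a>0$. We prove this as well.
\item Part (ii) needs an exceptional set. If $2$ is replaced by $\sqrt2$, then $N_\CQ(x)=\lfloor x\rfloor+\lfloor x/\sqrt2\rfloor$, and the remainder is bounded.
\item To get part (i) from the greedy algorithm, one would want primes in almost all intervals $(y,y+y^h]$ for every $h>0$. This is known only for $h$ above a positive constant; see for example \cite{L24}.
\end{itemize}
\end{remarks}

Part (ii) rests on a structural result. It says that, for extensions, taking roots is the only way to get past Beurling's bound.

\begin{theorem}\label{T:Structure}
If an extension $\CQ$ satisfies $N_\CQ(x)=ax+o(\log x)$ for some $a>0$, then it is a root system.
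\end{theorem}

\subsection{Results related to bounded remainders}

\begin{definition}
A Beurling system is a \emph{thin perturbation of $\P$} if the primes that do not belong to it have a convergent sum of reciprocals.
\end{definition}

Nothing is assumed about the real numbers that are adjoined. The counterexamples of Pavlenkov are thin perturbations of $\P$.

\begin{theorem}\label{T:Bounded}
Let $\CQ$ be a thin perturbation of $\P$. Then $N_\CQ(x)=ax+O(1)$ for some $a>0$ if and only if $\CQ$ is obtained from a finite root system by deleting finitely many ordinary primes.
\end{theorem}

\begin{corollary}\label{C:Rigid}
If a thin perturbation $\CQ$ of $\P$ satisfies $N_\CQ(x)=x+O(1)$, then $\CQ=\P$.
\end{corollary}

Earlier classification results assume additive structure. Hilberdink \cite{H12} showed that if $N_\CQ(x)-ax$ is periodic, then $\CQ$ is $\P$ with finitely many primes deleted. Lagarias \cite{L99} classified the systems of ordinary integers whose gaps are bounded above and below. The example with $\sqrt2$ lies outside both classes.

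\subsection{Proof strategy}
For Theorem~\ref{T:Structure}, a dimension count shows that an extension has at least $\pi(x)$ generalized primes up to $x$. It eventually has at least one more if some generalized prime has no rational power. Landau's theorem then carries this surplus along the real axis to $s=0$, where it forces a remainder of order $\log x$.

Replacing $p$ by $\sqrt p$ adds
$$
\phi(p):=\log(1+p^{-1/2})
$$
to the logarithm of the density. So Theorem~\ref{T:Main}(i) is a statement about representing real numbers as very sparse sums $\sum_n\phi(p_n)$. We choose the primes at random, with $p_{n+1}\approx p_n^3$. Trivial bounds show that the law of the sum has dimension $1$. We then insert one extra prime at every $J$-th step. This costs little in the exponent, and it makes the Fourier transform decay like a power, so the law becomes absolutely continuous. The idea of convolving a measure of full dimension with one of power Fourier decay is due to Shmerkin \cite{S14}, who used it for Bernoulli convolutions. Part (ii) follows because a typical $a$ is not very well approximated by densities of finite root systems.

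For Theorem~\ref{T:Bounded}, we apply Bessel's inequality to the Fourier--Bohr coefficients of the remainder, and conclude that $\zeta_\CQ/\zeta$ is a Dirichlet polynomial. Mean square arguments play a similar role for multiplicative functions with bounded partial sums in \cite{T16, KMPT}.

\subsection{Some open problems}\label{SS:Problems}
Theorem~\ref{T:Main} says nothing about any individual density. It suggests the following form of Beurling's problem.

\begin{problem}
Is $\gamma_0$ the infimum of the $\gamma$ for which some $\CQ\neq\P$ satisfies $N_\CQ(x)=x+O((\log x)^\gamma)$?
\end{problem}

Our lower bounds compare $\CQ$ with $\P$. We have no substitute for this comparison when the two systems have little in common.

\begin{problem}
Does Theorem~\ref{T:Bounded} hold for all Beurling systems?
\end{problem}

\subsection{Notation}
The letter $p$ always denotes an ordinary prime. We write $\{t\}$ for the fractional part of $t$, $e(t):=e^{2\pi it}$, and $\widehat\nu(\xi):=\int e(\xi t)\,d\nu(t)$. We let $\pi_\CQ(x)$ be the number of generalized primes up to $x$. When $N_\CQ(x)\sim ax$, we put
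$$
E(x):=N_\CQ(x)-ax,\qquad \zeta_\CQ(s):=\prod_{q\in\CQ}(1-q^{-s})^{-1},\qquad H(s):=\frac{\zeta_\CQ(s)}{\zeta(s)}.
$$
Partial summation gives, for $\Re s>1$,
\begin{equation}\label{E:Mellin}
\zeta_\CQ(s)=\frac{as}{s-1}+s\int_1^\infty E(x)\,x^{-s-1}\,dx.
\end{equation}

\section{Reduction to statements about root systems}

\subsection{Proof of Theorem~\ref{T:Structure}}
We use Landau's theorem \cite[Lemma~15.1]{MV}: if $\Delta\geq0$ and $\int_1^\infty\Delta(x)x^{-s-1}dx$ has finite abscissa of convergence $\sigma_0$, then the integral has no holomorphic continuation to a neighborhood of $\sigma_0$.

First note that the terms of $\CQ$ are multiplicatively independent. Indeed, suppose that $u>1$ has two different exponent vectors $\alpha,\beta$. Then $u^n$ has the $n+1$ exponent vectors $j\alpha+(n-j)\beta$, $0\leq j\leq n$. So $N_\CQ$ jumps by at least $n+1$ at $u^n$, which contradicts $E(x)=o(\log x)$.

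We claim that every $q\in\CQ$ has a rational power $q^k$ with $k\in\N$. Suppose that this fails for some $q$. Then $\log q$ and the numbers $\log p$ are linearly independent over $\Q$. Every prime $p\leq x$ is a product of generalized primes that are at most $x$. Comparing dimensions, we get
$$
\pi_\CQ(x)-\pi(x)\geq{\bf 1}_{[q,\infty)}(x),\qquad x\geq1.
$$
Hence
$$
\Delta(x):=\sum_{j\geq1}\frac{\pi_\CQ(x^{1/j})-\pi(x^{1/j})}{j}\geq\sum_{j\geq 1\colon q^j\leq x}\frac1j\geq0.
$$
By the Euler products, for $\Re s>1$ we have
\begin{equation}\label{E:logH}
H(s)=\exp\Big(s\int_1^\infty\Delta(x)\,x^{-s-1}\,dx\Big).
\end{equation}

The integral in \eqref{E:Mellin} converges for $\Re s>0$, and $\zeta$ has no positive real zeros. So $H$ is holomorphic in a neighborhood of $(0,\infty)$. Let $\sigma_0\leq1$ be the abscissa of convergence of the integral in \eqref{E:logH}. By analytic continuation, \eqref{E:logH} holds for all real $s>\max(\sigma_0,0)$, and $H(s)\geq1$ there. If $\sigma_0>0$, then $H(\sigma_0)\geq1$, so $s^{-1}\log H(s)$ continues the integral to a neighborhood of $\sigma_0$. This contradicts Landau's theorem. Therefore \eqref{E:logH} holds for all real $s=\sigma>0$, and the lower bound for $\Delta$ gives
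$$
H(\sigma)\geq\frac1{1-q^{-\sigma}}\geq\frac1{\sigma\log q}.
$$
On the other hand, \eqref{E:Mellin} and $E(x)=o(\log x)$ give $\zeta_\CQ(\sigma)=o(1/\sigma)$ as $\sigma\to0^+$. Since $\zeta(0)=-1/2$, we get $H(\sigma)=o(1/\sigma)$. This contradiction proves the claim.

Now let $q\in\CQ$, and let $q^k$ be rational. As $\CQ$ is an extension, $q^k$ is an integer $n>1$. If $p\mid n$, then both $p$ and $n/p$ are generalized integers, so by independence $p$ is a power of $q$. Thus every generalized prime is a root of a prime. Each prime is a product of generalized primes, so $\CQ$ contains a root of it, and by independence only one. \qed

\subsection{The remainder of a root system}
For a root system $\CQ$, let $\CM$ be the set of finite products $\prod_pp^{j_p/k_p}$ with $0\leq j_p<k_p$. Each generalized integer is uniquely of the form $mn$ with $m\in\CM$ and $n\in\N$. Hence $N_\CQ(x)=\sum_{m\in\CM}\lfloor x/m\rfloor$. It follows that $N_\CQ(x)\sim ax$ if and only if $\sum_{m\in\CM}1/m=a$, and then
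\begin{equation}\label{E:saw}
-E(x)=\sum_{m\in\CM}\Big\{\frac xm\Big\}.
\end{equation}
For square roots this decomposition is the one used in \cite{P1}.

Suppose that we also delete a finite set $D$ of primes with $k_p=1$. Each deletion changes $N_\CQ(x)$ to $N_\CQ(x)-N_\CQ(x/p)$. So the density and the remainder of the resulting system satisfy
\begin{equation}\label{E:upper}
a=\prod_{p\in D}\Big(1-\frac1p\Big)\sum_{m\in\CM}\frac1m,\qquad |E(x)|\leq2^{|D|}\sum_{m\in\CM}\min\Big(1,\frac xm\Big).
\end{equation}

\section{Results on exponential sums}
The material in this section is used only for Theorem~\ref{T:Main}(i). We need a standard consequence of van der Corput's derivative tests.

\begin{lemma}\label{L:vdC}
For $0<b<B$ there are $\kappa>0$ and $K\in\N$ with the following property. Let $N^b\leq F\leq N^B$, and let $f$ be a smooth real function on an interval $I\subset[N,2N]$ with $|f^{(k)}|\asymp FN^{-k}$ for $2\leq k\leq K$. Then $\sum_{n\in I}e(f(n))\ll N^{1-\kappa}$.
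\end{lemma}

\begin{proof}
Put $\lambda:=FN^{-k}$ and $L:=2^{k-1}$. By \cite[Theorems~5.9, 5.11, 5.13]{Ti}, the sum is
$$
\ll N\lambda^{1/(2L-2)}+N^{1-2/L}\lambda^{-1/(2L-2)}.
$$
If $F\leq N^{1/2}$, take $k=2$. Otherwise take $k\geq2$ with $N^{-3/2}\leq\lambda\leq N^{-1/2}$. In either case both terms save a power of $N$.
\end{proof}

For large $y$, let $\nu_y$ be the law of $\phi(p)$, where $p\in(y,2y]$ is a random prime chosen with probability proportional to $\log p$. Each prime has probability $O((\log y)/y)$.

\begin{proposition}\label{P:Decay}
For every $B>1$ there is $\kappa>0$ such that $\widehat{\nu_y}(\xi)\ll_B y^{-\kappa}$ whenever $y\leq|\xi|\leq y^B$.
\end{proposition}

\begin{proof}
Expanding $\phi(t)$ in powers of $t^{-1/2}$, we see that for fixed $k$ and large $t$,
\begin{equation}\label{E:der}
|\phi^{(k)}(t)|\asymp t^{-1/2-k},\qquad \big|\big(t^k\phi^{(k)}(t)\big)'\big|\asymp t^{-3/2}.
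\end{equation}
Let $F:=|\xi|y^{-1/2}$, so that $y^{1/2}\leq F\leq y^B$. It is enough to save a power of $y$ in $\sum_{y<n\leq2y}\Lambda(n)\,e(\xi\phi(n))$. Vaughan's identity \cite[Section~13.4]{IK}, with both parameters equal to $y^{1/3}$, reduces this to $O(\log y)$ sums
$$
W=\sum_{M<m\leq2M}\alpha_m\sum_{y<mn\leq2y}\beta_n\,e(\xi\phi(mn)),\qquad |\alpha_m|,|\beta_n|\leq y^{o(1)},
$$
of two types.

In the first type, $M\ll y^{1/3}$ and $\beta_n$ is $1$ or $\log n$. For fixed $m$, the $k$-th derivative of the phase in $n$ has size $F(y/m)^{-k}$. Lemma~\ref{L:vdC} and partial summation give a power saving in the inner sum.

In the second type, $y^{1/3}\ll M\ll y^{2/3}$. Put $N:=y/M$. By the Cauchy--Schwarz inequality,
$$
|W|^2\leq y^{o(1)}M\sum_{n,n'\asymp N}\Big|\sum_m e\big(\xi\phi(mn)-\xi\phi(mn')\big)\Big|,
$$
where $m$ runs over the subinterval of $(M,2M]$ on which $mn,mn'\in(y,2y]$. The pairs with $|n-n'|\leq Ny^{-1/4}$ contribute at most $y^{2-1/4+o(1)}$. For the other pairs, \eqref{E:der} and the mean value theorem show that the $k$-th derivative of the phase in $m$ has size $F'M^{-k}$, where $F':=F|n-n'|/N$. Since $y^{1/4}\leq F'\ll y^B$, Lemma~\ref{L:vdC} again gives a power saving.
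\end{proof}

\section{Proof of main results for sublogarithmic remainders}

\subsection{A set of sparse sums with positive measure}
Fix $J\in\N$ and a large $Y$, and let $y_n:=Y^{3^n}$ for $n\in\N$. Implied constants may depend on $J$ and $Y$. Let $C$ be the set of all sums
\begin{equation}\label{E:C}
\sum_{n\in\N}\phi(p_n)+\sum_{n\in J\N}\phi(p_n'),\qquad p_n\in(y_n,2y_n],\quad p_n'\in(2y_n,4y_n],
\end{equation}
where the $p_n$ and $p_n'$ are primes. It is a continuous image of a product of finite sets, hence compact, and $C\subset(0,Y^{-1}]$.

\begin{proposition}\label{P:Positive}
The set $C$ has positive Lebesgue measure.
\end{proposition}

\begin{proof}
Let $\rho$ be the convolution of the $\nu_{y_n}$, $n\in\N$, and let $\rho'$ be the convolution of the $\nu_{2y_n}$, $n\in J\N$. The probability measure $\rho*\rho'$ is supported on $C$. By Plancherel's theorem, it suffices to show that its Fourier transform is square integrable.

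We first bound $\rho(I)$ for an interval $I$ of small length $\delta$. Since $y_{n+1}^{-1/2}=y_n^{-3/2}$, there is $n$ with $y_n^{-3/2}<\delta\leq y_n^{-1/2}$. For each $i$, the possible values of $\phi(p_i)$ are $\gg y_i^{-3/2}$ apart, while
$$
0<\sum_{j>i}\phi(p_j)\leq2y_i^{-3/2}.
$$
So if $\sum_j\phi(p_j)\in I$ and $p_1,\ldots,p_{i-1}$ are given, then there are $O(1+\delta y_i^{3/2})$ possibilities for $p_i$. This is $O(1)$ for $i<n$ and $O(\delta y_n^{3/2})$ for $i=n$. As $y_1\cdots y_n=(y_n/Y)^{3/2}$, we obtain
$$
\rho(I)\leq\delta\,y_n^{3/2}\prod_{i=1}^nO\Big(\frac{\log y_i}{y_i}\Big)\leq\delta\,e^{O(n^2)}.
$$
Here $n\ll\log\log(1/\delta)$, so $\rho(I)\ll_\eta\delta^{1-\eta}$ for every $\eta>0$. Using the Fej\'er kernel, we deduce that for $T\geq1$,
\begin{equation}\label{E:L2}
\int_{-T}^T|\widehat\rho(\xi)|^2\,d\xi\ll\iint\frac{T}{1+T^2(u-v)^2}\,d\rho(u)\,d\rho(v)\ll_\eta T^\eta.
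\end{equation}

Next, given a large $|\xi|$, choose $n\in J\N$ with $2y_n\leq|\xi|<2y_{n+J}$. Then $|\xi|\leq(2y_n)^{3^J}$, and Proposition~\ref{P:Decay} gives
$$
|\widehat{\rho'}(\xi)|\leq|\widehat{\nu_{2y_n}}(\xi)|\ll|\xi|^{-\kappa'}
$$
for some $\kappa'>0$ depending only on $J$. Together with \eqref{E:L2} for $\eta=\kappa'$, this shows that the integral of $|\widehat\rho\,\widehat{\rho'}|^2$ over $T/2\leq|\xi|\leq T$ is $O(T^{-\kappa'})$. Summing over dyadic $T$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}(i)}
It is enough to treat a sequence of exponents decreasing to $\gamma_0$. So we fix $J$ and take $\gamma=(1+1/J)\gamma_0$.

Call a prime \emph{free} if it lies in none of the intervals $(y_n,4y_n]$. Let $D$ and $S_0$ be disjoint finite sets of free primes, and put
\begin{equation}\label{E:t}
t:=\sum_{p\in S_0}\phi(p)+\sum_{p\in D}\log\Big(1-\frac1p\Big).
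\end{equation}
We show that \eqref{E:gamma} can be achieved whenever $\log a\in t+C$.

Write $\log a-t$ in the form \eqref{E:C}, and let $S$ consist of $S_0$ and all the primes $p_n,p_n'$. Replace each prime of $S$ by its square root and delete the primes of $D$. By \eqref{E:upper}, the resulting system has density $a$. Let $s(x)$ be the number of $p\in S$ with $p\leq x^2$. Then
$$
s(x)\leq\Big(1+\frac1J\Big)\frac{\log\log x}{\log3}+O(1),\qquad \sum_{p\in S,\ p>x^2}p^{-1/2}\ll\frac1x.
$$
Exactly $2^{s(x)}$ elements of $\CM$ involve no prime larger than $x^2$. The reciprocals of the others sum to at most
$$
\prod_{p\in S}(1+p^{-1/2})\sum_{p\in S,\ p>x^2}p^{-1/2}\ll\frac1x.
$$
Hence \eqref{E:upper} gives $E(x)\ll2^{s(x)}\ll(\log x)^\gamma$. If $D=\emptyset$, the system is an extension.

It remains to see that the sets $t+C$ cover almost every value of $\log a$. The primes that are not free have reciprocal sum $\ll\sum_n1/\log y_n<\infty$, so the free primes have divergent reciprocal sum. Therefore the countably many numbers \eqref{E:t} with $D=\emptyset$ are dense in $[0,\infty)$.

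Suppose that the corresponding sets $t+C$ miss a set $V\subset(Y^{-1},\infty)$ of positive measure. By Proposition~\ref{P:Positive}, we can choose density points $v$ of $V$ and $c$ of $C$, with $v\in V$ and $c\in C$. Then $v-c>0$, and $t+C$ meets $V$ for every $t$ sufficiently close to $v-c$. This is a contradiction. Letting $Y\to\infty$ along the integers, we cover almost every $a>1$.

If $D$ is allowed to be non-empty, the numbers \eqref{E:t} are dense in $\R$, and the same argument covers almost every $a>0$. \qed

\subsection{Proof of Theorem~\ref{T:Main}(ii)}
We first describe the exceptional set. For a squarefree $d\geq3$, let $\CA_d$ be the set of numbers
$$
\prod_{p\mid d}\frac{1-p^{-1}}{1-p^{-1/k_p}},\qquad\text{where } k_p\geq2 \text{ are integers and }\prod_{p\mid d}k_p\leq\log d.
$$
If $\CA_d$ is non-empty, then $d$ has $O(\log\log d)$ prime factors. So $|\CA_d|\leq(\log d)^{O(\log\log d)}=d^{o(1)}$. By the Borel--Cantelli lemma, almost every $a$ has the following property: for every $\varepsilon>0$,
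\begin{equation}\label{E:BC}
|a-a'|>d^{-1-\varepsilon}\qquad\text{for all large } d \text{ and all } a'\in\CA_d.
\end{equation}
Fix such an $a$, and assume also that it is not one of the countably many densities of finite root systems.

Suppose that an extension satisfies \eqref{E:gamma}. We may assume that $0<\gamma<1$, and we must show that $\gamma\geq\gamma_0$. By Theorem~\ref{T:Structure}, the extension is a root system, and it is not finite.

All terms in \eqref{E:saw} are non-negative. If $m\leq X$, the mean of $\{x/m\}$ over $[X,2X]$ is at least $1/4$. If $m>x$, then $\{x/m\}=x/m$. Hence
\begin{equation}\label{E:count}
|\CM\cap[1,X]|\ll(\log X)^\gamma,\qquad\sum_{m\in\CM,\ m\geq X}\frac1m\ll\frac{(\log X)^\gamma}{X}.
\end{equation}

List the irrational generalized primes in increasing order as $u_i=p_i^{1/k_i}$, $i\in\N$, where $k_i\geq2$. Put
$$
d_n:=p_1\cdots p_n,\qquad K_n:=k_1\cdots k_n,\qquad a_n:=\prod_{i=1}^n\frac{1-p_i^{-1}}{1-u_i^{-1}}.
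$$
The elements of $\CM$ that involve only $u_1,\ldots,u_n$ are $K_n$ in number. They are smaller than $d_n$, and their reciprocals sum to $a_n$. All other elements of $\CM$ are at least $u_{n+1}$. So \eqref{E:count} gives
\begin{equation}\label{E:Kn}
K_n\ll(\log d_n)^\gamma,\qquad 0<a-a_n\ll\frac{\log u_{n+1}}{u_{n+1}}.
\end{equation}

The first estimate shows that $a_n\in\CA_{d_n}$ for large $n$. Comparing the second with \eqref{E:BC}, we get $u_{n+1}\leq d_n^{1+2\varepsilon}$ for large $n$. Therefore
$$
\log d_{n+1}=\log d_n+k_{n+1}\log u_{n+1}\leq\big(1+(1+2\varepsilon)k_{n+1}\big)\log d_n.
$$
Let $\beta:=\log(3+4\varepsilon)/\log2$. The ratio $(1+(1+2\varepsilon)k)/k^\beta$ equals $1$ at $k=2$ and decreases in $k$. Thus $\log d_{n+1}\leq k_{n+1}^\beta\log d_n$ for large $n$. Iterating this and using \eqref{E:Kn}, we find that
$$
\log d_n\ll K_n^\beta\ll(\log d_n)^{\beta\gamma}.
$$
Since $d_n\to\infty$, we have $\gamma\geq1/\beta$. Letting $\varepsilon\to0$ gives $\gamma\geq\gamma_0$. \qed

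\section{Proof of main results for bounded remainders}

\subsection{Reduction to Dirichlet polynomials}
Let $\CQ$ be a thin perturbation of $\P$ with $N_\CQ(x)=ax+O(1)$. Let $A$ be the set of primes that are not in $\CQ$. Let $B$ be the multiset that remains when one copy of each prime outside $A$ is removed from $\CQ$. Then $A$ and $B$ are disjoint, and
\begin{equation}\label{E:H}
H(s)=\prod_{p\in A}(1-p^{-s})\prod_{q\in B}(1-q^{-s})^{-1},\qquad \Re s>1.
\end{equation}
By \eqref{E:Mellin}, $H(\sigma)\to a$ as $\sigma\to1^+$. Since $\sum_{p\in A}1/p<\infty$, it follows that $\sum_{q\in B}1/q<\infty$.

Expanding \eqref{E:H}, we can therefore write $H(s)=\sum_mh(m)m^{-s}$. Here $h$ is an integer-valued function on $(0,\infty)$ whose support is a subset of $[1,\infty)$ with finitely many points in each bounded interval. Moreover,
$$
\sum_m\frac{|h(m)|}m<\infty,\qquad\sum_m\frac{h(m)}m=a.
$$
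As $N_\CQ(x)=\sum_mh(m)\lfloor x/m\rfloor$, we have $E(x)=-\sum_mh(m)\{x/m\}$ for $x>0$.

\begin{proposition}\label{P:Finite}
The function $h$ has finite support.
\end{proposition}

\begin{proof}
Fix $y>0$. As $X\to\infty$, the average
$$
\frac1X\int_0^X\Big\{\frac xm\Big\}\,e(-x/y)\,dx
$$
tends to $-1/(2\pi ik)$ if $m=ky$ with $k\in\N$, and to $0$ otherwise. On $[0,X]$ the function $\{x/m\}$ has supremum and total variation $O(X/m)$. So integration by parts shows that the average is $O(y/m)$, uniformly in $X$. By dominated convergence,
$$
\lim_{X\to\infty}\frac1X\int_0^XE(x)\,e(-x/y)\,dx=\frac{G(y)}{2\pi i},\qquad\text{where }\ G(y):=\sum_{k\in\N}\frac{h(ky)}k.
$$
The series defining $G$ converges absolutely. Exponentials with distinct frequencies are orthonormal in the mean, and $E$ is bounded. Hence Bessel's inequality gives $\sum_{y>0}|G(y)|^2<\infty$.

Let $P_z$ be the product of the primes up to $z$, and let $\mu$ be the M\"obius function. Then
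$$
\sum_{k\mid P_z}\frac{\mu(k)}k\,G(ky)=\sum_{(n,P_z)=1}\frac{h(ny)}n,
$$
and the right side tends to $h(y)$ as $z\to\infty$. Applying the Cauchy--Schwarz inequality to the left side, we get
$$
|h(y)|^2\leq\zeta(2)\sum_{y'\geq y}|G(y')|^2.
$$
The right side tends to $0$ as $y\to\infty$. Since $h$ is integer-valued, it vanishes for all large $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Bounded} and Corollary~\ref{C:Rigid}}

\begin{proof}[Proof of Theorem~\ref{T:Bounded}]
For a finite root system the set $\CM$ is finite, so one implication follows from \eqref{E:upper}. For the other, we keep the notation of the previous subsection.

We first show that $A$ is finite. By Proposition~\ref{P:Finite}, the support of $h$ generates a finitely generated multiplicative group $\Gamma$. Expanding $\log H(s)$ in powers of $H(s)-1$ for large $\Re s$, we get a Dirichlet series supported on $\Gamma$. By \eqref{E:H}, this series equals
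$$
\sum_{q\in B}\sum_{j\geq1}\frac{q^{-js}}j-\sum_{p\in A}\sum_{j\geq1}\frac{p^{-js}}j.
$$
Given $p\in A$, let $u$ be the least element of $A\cup B$ of the form $p^r$ with $r\in\Q$. By minimality, only terms with $j=1$ contribute to the coefficient of $u^{-s}$. Since $A$ and $B$ are disjoint, this coefficient is non-zero, and so $u\in\Gamma$. Distinct primes are multiplicatively independent, so $|A|$ is at most the rank of $\Gamma$.

Next, the Dirichlet series
$$
\prod_{q\in B}(1-q^{-s})^{-1}=H(s)\prod_{p\in A}(1-p^{-s})^{-1}
$$
has non-negative coefficients, and the right side is holomorphic for $\Re s>0$. By Landau's theorem the series converges there. As $s=\sigma\to0^+$, the right side is $O(\sigma^{-|A|})$, while each factor on the left is at least $\max(1,1/(\sigma\log q))$. Hence $|B|\leq|A|$.

We now have an identity between entire functions,
\begin{equation}\label{E:entire}
H(s)\prod_{q\in B}(1-q^{-s})=\prod_{p\in A}(1-p^{-s}).
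\end{equation}
For $q\in B$, the left side vanishes at $2\pi i/\log q$. So $p=q^k$ for some $p\in A$ and $k\in\N$. The non-zero zeros of the right side are simple, because $\log p/\log p'$ is irrational for $p\neq p'$. If two terms $p^{1/k}$ and $p^{1/k'}$ of $B$ were roots of the same prime, the left side of \eqref{E:entire} would have a multiple zero at $2\pi ikk'/\log p$. Thus the terms of $B$ are roots of distinct primes of $A$, and $\CQ$ has the asserted form.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Rigid}]
By Theorem~\ref{T:Bounded} and \eqref{E:upper},
$$
1=\prod_{p\in D}\Big(1-\frac1p\Big)\sum_{m\in\CM}\frac1m,
$$
where $D$ and $\CM$ are finite. In particular, the sum is rational.

Suppose that some $k_p>1$. Then $\CM$ contains an irrational number, and some automorphism $\tau$ of $\overline\Q$ moves it. Every $m\in\CM$ has a rational power, so $|\tau(1/m)|=1/m$. It follows that
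$$
\Re\sum_{m\in\CM}\tau\Big(\frac1m\Big)<\sum_{m\in\CM}\frac1m.
$$
This is impossible, since $\tau$ fixes the rational number $\sum_{m\in\CM}1/m$. Hence $\CM=\{1\}$, then $D=\emptyset$, and $\CQ=\P$.
\end{proof}

\end{document}
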